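# Exact dynamic multiscaling of interval-collapse times in stochastically forced Burgers turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of the time $\tau_{\rm col}$ at which two tracers, initially a distance $r$ apart, merge in the steady state of the inviscid one-dimensional Burgers equation. The force is white in time and has the spectrum $k^{-\beta}$, with $0<\beta<3$. We prove that, for *every real* $p$, the order-$p$ moment of $\tau_{\rm col}$ scales with the exponent $\min\{1+p,\,(1-\beta/3)p,\,1\}$, with one factor of $\ln(1/r)$ at each of the two transitions. The bounds are two-sided, are uniform in the cutoff of the force, and involve no closure or scaling hypothesis. For $\beta=1$ and $p>0$ they establish the exponents predicted by De, Mitra, and Pandit. They also show that both tails proposed by these authors for the distribution of $\tau_{\rm col}$ must be replaced: the probability of survival decays as $r/t^{3/2}$, and the probability of early collapse is the power law $t^3/r^2$.

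## I. INTRODUCTION

Near an equilibrium critical point, one dynamic exponent converts length scales into time scales. In turbulence, moments of different orders can require different exponents, a property known as *dynamic multiscaling* [1,2]. These exponents are usually obtained from the multifractal model or from direct numerical simulations (DNSs), because it is difficult to derive them from the equations of motion.

The Burgers equation with a white-in-time force of spectrum $k^{-\beta}$ is a natural setting for such a derivation. For $\beta=1$, Chekhlov and Yakhot [3] found a Kolmogorov spectrum and a density of negative velocity increments with a tail close to $|\delta u|^{-4}$. Mitra, Bec, Pandit, and Frisch [4] argued that the equal-time exponents are $\zeta_p=\min\{p/3,1\}$, and that logarithms can imitate a more complicated multiscaling.

De, Mitra, and Pandit [5] introduced the *interval-collapse time* $\tau_{\rm col}(r)$ as a probe of the dynamics of this model. For $\beta=1$ they predicted

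$$\langle\tau_{\rm col}^p\rangle\sim r^{z^p_{\rm col}},\qquad z^p_{\rm col}=\min\{2p/3,\,1\},\qquad p>0. \tag{1}$$

For $Q_S(t)=\mathbb P(\tau_{\rm col}\le t)$ at small $t$, and $Q_L(t)=\mathbb P(\tau_{\rm col}>t)$ at large $t$, they predicted

$$|\ln Q_S|\sim (t/r^{2/3})^{-2},\qquad Q_L\sim (t/r^{2/3})^{-1}. \tag{2}$$

Their argument assumes a scaling form for velocity increments and assigns undetermined weights to several modes of collapse. Their DNS departs from Eq. (1), most visibly near $p=3/2$, and they left open whether this departure is genuine. There is also a conflict between the predictions: if the second of Eqs. (2) held up to times of order unity, no exponent with $p>0$ could exceed $2/3$.

The same authors later developed a heuristic theory of halving and doubling times in two dimensions [6]. Frishman and Falkovich [7] discussed the effect of shocks on tracer pairs under large-scale forcing. On the rigorous side, E, Khanin, Mazel, and Sinai [8] constructed the steady state for smooth forces, and Boritchev [9] obtained its equal-time exponents. The constants in these works depend on the smoothness of the force, so they do not control the scales at which a power-law force acts. Dembin, Elboim, and Peled [10] found the exact fluctuation exponents of a minimal curve or surface in fractional Brownian disorder. We know of no earlier proof of Eq. (1).

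We prove Eq. (1), with a logarithmic correction at $p=3/2$, and extend it to all real $p$ and all $0<\beta<3$. We also find the tails that replace Eqs. (2). Put

$$h=\beta/3,\qquad z=1-h .$$

Two mechanisms determine the answer. First, the mean length of a Lagrangian interval is conserved. If the intervals that survive until time $t$ have lengths of order $t^{1/z}$, their fraction must be $r/t^{1/z}$. The difficulty is to exclude a larger population of much shorter survivors. We do this by showing that a short interval, unless it is about to be stretched, collapses within a local turnover time with a probability that is bounded below *at every scale and for every past history*. Second, collapse at a time $t\ll r^z$ requires a velocity difference $r/t$. Shocks of this strength are a distance $(r/t)^{1/h}$ apart, which gives a power law for $Q_S$.

Several of our tools have antecedents. We use an accelerated version of the shear invariance exploited in Ref. [11], and Young's integration argument [12]. The use of specially shaped realizations of the force to steer minimizers goes back to Refs. [8,13].

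Section II sets up the model and three lemmas. Section III states and proves the results, and Sec. IV compares them with earlier work. The Appendices contain the supporting estimates.

## II. MODEL AND METHODS

### A. The model

On a circle of unit length we consider entropy solutions of

$$\partial_tu+u\,\partial_xu=\partial_x\partial_tW,\qquad W(x,t)=\sum_{k=1}^{k_c}k^{-1-\beta/2}\,{\rm Re}\big[e^{2\pi ikx}B_k(t)\big]. \tag{3}$$

The real and imaginary parts of the $B_k$ are independent standard Brownian motions. Up to a choice of units, this is the zero-viscosity limit of the model of Ref. [5].

Angular brackets denote expectations. The positive constants $c$ and $C$ may change from line to line. They depend on $\beta$, and on $p$ where it occurs, but *never on* $k_c$. We write $f\asymp g$ for $cg\le f\le Cg$.

For finite $k_c$ the force is smooth in space, and the following facts are standard [8,14,15].

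**(S1)** There is a unique stationary solution with zero spatial mean. It is statistically homogeneous, and $u(\cdot,t)$ is determined by the increments of $W$ before time $t$.

**(S2)** We have $u=\partial_x\psi$ with $\psi$ periodic. For $t_1<t$, and up to an additive constant,

$$\psi(x,t)=\min_{\gamma(t)=x}\Big[\psi(\gamma(t_1),t_1)+\tfrac12\int_{t_1}^t\dot\gamma^2dt'+\int_{t_1}^tW(\gamma,dt')\Big]. \tag{4}$$

The last term is a pathwise Stieltjes integral. We call a path that attains the minimum a *minimizer*. Minimizers are $C^1$, and $u(x,t)=\dot\gamma(t)$ except at countably many shocks.

**(S3)** The gradient $\partial_xu$ is bounded above, locally uniformly in time. Hence the tracer equation $\dot X\in[u(X+,t),u(X-,t)]$ has unique forward solutions. The position $X_t(a)$ of the tracer released from $a$ at time $0$ is continuous and nondecreasing in $a$, and $X_t(a+1)=X_t(a)+1$. Every minimizer is a tracer trajectory.

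By (S3), minimizers with different end points are ordered, and the interval between two minimizers with a common end point collapses. Moreover, every interior point of the image of an interval is reached by a minimizer that starts in that interval. Thus *an interval in which no minimizer starts has collapsed*.

We write $Z_T$ for the *free map*, i.e., the tracer map over a duration $T$ that results if the force is switched off at the current time. It is determined by the current velocity field and has the properties listed in (S3).

### B. Moving frames

Choose a length $\ell\le1$ and a velocity $U>0$, and set

$$T=\ell/U,\qquad \lambda^2=\ell^\beta/U^3. \tag{5}$$

We describe a frame that starts at time $0$; any other starting time is treated in the same way. Its initial position $a_0$ and velocity $v_0$ may depend on the past. Let $W^<$ consist of the modes with $k\ell<1$, and let $Y$ solve

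$$d\dot Y=\partial_xW^<(Y,dt),\qquad Y(0)=a_0,\quad \dot Y(0)=v_0 .$$

By Lévy's characterization, $b_k(s)=T^{-1/2}\int_0^{Ts}e^{2\pi ikY}dB_k$ are again independent complex Brownian motions, independent of the past.

In Eq. (4) substitute $\gamma(t)=Y(t)+\ell\,\xi(t/T)$, integrate the cross term of the kinetic energy by parts, and divide by $\ell U$. Up to terms fixed by the end point, the quantity to be minimized over a time interval $J$ that starts at $0$ is

$$\Psi(\xi(0))+\tfrac12\mathcal E(\xi)+G(\xi),\qquad \mathcal E=\int_J\xi'^2ds,\qquad G=\int_JV(\xi,ds). \tag{6}$$

Here $\Psi(y)=[\psi(a_0+\ell y,0)-v_0\ell y]/(\ell U)$, and

$$V(y,s)=\lambda\sqrt\ell\sum_{k=1}^{k_c}(k\ell)^{-1-\beta/2}\,{\rm Re}\big[\phi_{k\ell}(y)b_k(s)\big],\qquad \phi_q(y)=e^{2\pi iqy}-1-2\pi iqy\,\mathbf 1_{q<1}. \tag{7}$$

The law of $V$ does not depend on $a_0$, $v_0$, or the past. The free map becomes $\mathcal Z(y)=[Z_T(a_0+\ell y)-a_0-v_0T]/\ell$, which is the unit-time free map for $\Psi$.

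We need only $0\le s\le4$. On any subinterval $J$ we call $\mathcal E/2+G$ the *action*.

### C. Weak noise and pulses

Fix the numbers

$$\mu=10^{-4},\qquad \rho=1/36,\qquad \sigma=10^{-6}.$$

Let $g(y)$ be the average of $\cos(2\pi k\ell y)-1$ over the integers $k$ with $1\le k\ell<2$. Then $-2\le g\le0$, and $g''\le-2\pi^2$ on $[-3\rho,3\rho]$. A *pulse* is the potential

$$\Pi_{A,s_0}(y,s)=A\,g(y)\,\sigma^{-1}\int_0^s\mathbf 1_{[s_0,s_0+\sigma]}(s')\,ds'. \tag{8}$$

It adds to the action $A$ times the average of $g(\xi)$ over $[s_0,s_0+\sigma]$.

The first lemma, proved in Appendix A, measures the noise by a single random velocity $N$.

**Lemma 1.** There are constants $\omega>0$ and $0<\varepsilon\le\mu^2$, and a functional $N=N(V)\ge0$, with the following properties.

(a) Suppose that $\mathcal E(\xi)\le|J|e^2$ and $|\xi|\le30+4e$ on $J$, for some $e\ge0$. If $y$ is any value taken by $\xi$, regarded as a constant path, then

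$$|G(\xi)-G(y)|\le\varepsilon\,(|J|/4)^\omega\,|J|\,(N^2+e^2). \tag{9}$$

In particular, every path that visits $[-30,30]$ satisfies

$$|G(\xi)-G(y)|\le\varepsilon\,(4N^2+\mathcal E). \tag{10}$$

These bounds are deterministic and apply equally to $V-\Pi_{A,s_0}$.

(b) If $\lambda\le1$, then $\langle(1+N)\mathbf 1_{N>\mu}\rangle\le C\exp(-c/\lambda^2)$.

(c) If $\lambda\le1$, $\ell\ge2/k_c$, $0\le A\le5$, and $s_0\in\{0,2\}$, then

$$\mathbb P\big(N(V-\Pi_{A,s_0})\le\mu\big)\ge c\exp(-C/\lambda^2).$$

The second lemma, proved in Appendix B, says that minimizers are nearly straight and stay close to the free motion. Its constants do not depend on $\Psi$.

**Lemma 2.** Suppose that Eq. (9) holds, with some number $N$, on all subintervals of $J$. Let $\xi$ minimize the action between its end points on $J$, and let $v$ be its mean velocity.

(a) If $s_*$ is an end of $J$ and $|\xi(s_*)|\le30$, then every chord of $\xi$ that issues from $s_*$ has a slope within $\mu(N+|v|)$ of $v$. The same holds for $\xi'(s_*)$.

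(b) If $J=[0,2]$ and $\xi$ is a minimizer of Eq. (6) that starts at $a\in[-1,1]$, then $|v|\le N+3|\mathcal Z(a)-a|$.

We call an interval $[a,b]$ *narrow* if $b-a\le\mu\ell$ and $Z_T(b)-Z_T(a)\le\mu\ell$. We attach to it the frame with $a_0=a$ and $v_0=(Z_T(a)-a)/T$. In this frame both the interval and its free image lie in $[0,\mu]$. By Lemma 2(b), every minimizer on $[0,2]$ that starts in a narrow interval obeys

$$|v|\le N+3\mu,\qquad |\xi(2)|\le2N+7\mu. \tag{11}$$

Finally, let $\mathcal P$ be the event $N(V-\Pi_{1,2})\le\mu$. On $\mathcal P$, Lemma 2 applies with $N=\mu$ on $[0,2]$ and on $[2+\sigma,4]$, where the pulse does not act.

**Lemma 3.** On $\mathcal P$, no minimizer on $[0,4]$ has both $\mathcal E\le100$ and $|\xi(2)|\le\rho$.

*Proof.* A path with $\mathcal E\le100$ moves by at most $10\sqrt\sigma<\rho/2$ during the pulse. Let $\chi$ equal $\rho$ on $[2,3]$, vanish at $0$ and $4$, and be linear in between. Consider the sum of the actions of $\xi+\chi$ and $\xi-\chi$, minus twice the action of $\xi$. Its kinetic part is $\int\chi'^2=3\rho^2/2$. The pulse contributes at most $-2\pi^2\rho^2$. By Eq. (10) with $y=\xi(0)$, the rest of the potential contributes less than $10^{-5}$. The total is negative, which contradicts minimality. ∎

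## III. INTERVAL-COLLAPSE TIMES

Let $\tau_{\rm col}(r)$ be the first time at which the tracers released from $0$ and $r$ coincide on the circle. In terms of $d_t=X_t(r)-X_t(0)$, it is the first time at which $d_t\in\{0,1\}$. By homogeneity, averaging over the position of the interval does not change its law.

### A. Dynamic Scaling

**Theorem 1.** Let $0<\beta<3$. There is an $r_0>0$, depending only on $\beta$, such that for $1/k_c\le r\le r_0$ and every real $p$,

$$\langle\tau_{\rm col}(r)^p\rangle\asymp\begin{cases}r^{1+p}, & p<-1/h,\\ r^{1+p}\ln(1/r), & p=-1/h,\\ r^{zp}, & -1/h<p<1/z,\\ r\ln(1/r), & p=1/z,\\ r, & p>1/z.\end{cases} \tag{12}$$

In particular, for $\beta=1$,

$$z^p_{\rm col}=\min\{1+p,\ 2p/3,\ 1\}, \tag{13}$$

with transitions at $p=-3$ and $p=3/2$. In Appendix C we obtain Theorem 1 by integrating the bounds of the next theorem.

### B. Probability Distribution of Interval-collapse Times

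**Theorem 2.** Under the same conditions, there is a $t_0\in(0,1]$, depending only on $\beta$, such that

$$c\,r\,e^{-C(r/t)^3}\le Q_S(t)\le C\,r\,e^{-c(r/t)^3},\qquad 0<t\le r; \tag{14a}$$

$$Q_S(t)\asymp(t/r^z)^{1/h},\qquad r\le t\le r^z; \tag{14b}$$

$$Q_L(t)\asymp(t/r^z)^{-1/z},\qquad r^z\le t\le t_0; \tag{14c}$$

$$Q_L(t)\le C\,r\,e^{-ct},\qquad t\ge t_0. \tag{14d}$$

The next three subsections prove Theorem 2.

### C. Late Collapse: Upper Bounds

***(A) A pulse collapses a narrow interval.*** Take $2/k_c\le\ell\le1$ and $U=\ell^h$, so that $\lambda=1$ and $T=\ell^z$. In the frame of a narrow interval, Lemma 1(c) gives $\mathbb P(\mathcal P\mid\text{past})\ge c_*>0$.

Suppose that $\mathcal P$ occurs and that a minimizer $\xi$ on $[0,4]$ starts in the interval. By Eq. (11), its mean velocity $v$ on $[0,2]$ satisfies $|v|\le4\mu$, and $|\xi(2)|\le9\mu<\rho$.

Let $\bar v$ be its mean velocity on $[0,4]$, and let $D=\int_0^4(\xi'-\bar v)^2ds$. Jensen's inequality on the two halves of $[0,4]$ gives $D\ge4(v-\bar v)^2$. Therefore

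$$\mathcal E=D+4\bar v^2\le3D+8v^2\le3D+1 .$$

Comparison with the chord, together with $-2\le g\le0$ and Eq. (10), gives $D/2\le2+2\varepsilon(1+\mathcal E)$. Hence $\mathcal E\le14$, which contradicts Lemma 3.

Thus no minimizer starts in the interval. *A narrow interval collapses within a time $4\ell^z$ with conditional probability at least $c_*$.*

***(B) Few intervals fail to be narrow.*** If $F(a+1)=F(a)+1$, then $\int_0^1[F(a+r)-F(a)]\,da=r$. Apply this to $X_t$ and to $Z_T\circ X_t$, where $Z_T$ is the free map at time $t$. By homogeneity, both $d_t$ and the length of the free image of $[X_t(0),X_t(r)]$ have mean $r$. By Markov's inequality, this interval fails to be narrow with probability at most $2r/(\mu\ell)$.

Put $q(t)=\mathbb P(d_t>0)$, so that $Q_L\le q$. Combining the last bound with (A), we obtain

$$q(t+4\ell^z)\le(1-c_*)\,q(t)+\frac{2r}{\mu\ell}. \tag{15}$$

Choose $\vartheta\in(0,1]$ such that $(1-c_*)(1+\vartheta)^{1/z}\le1-c_*/2$. Let $t_1=4(2r)^z/\vartheta$. For $t_1\le t\le4$, the length $\ell=(\vartheta t/4)^{1/z}$ lies in $[2r,1]\subset[2/k_c,1]$. In terms of $H(t)=t^{1/z}q(t)/r$, Eq. (15) then gives

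$$H\big((1+\vartheta)t\big)\le(1-c_*/2)\,H(t)+C .$$

Since $q\le1$, we have $H\le C$ for $t\le(1+\vartheta)t_1$. By induction,

$$Q_L(t)\le q(t)\le C\,r\,t^{-1/z},\qquad 0<t\le4. \tag{16}$$

This is the upper bound in Eq. (14c).

***(C) Times beyond the large-scale turnover time.*** Take $\ell=U=1$ and $v_0=0$. The frame is then at rest, $V$ and $\Psi$ are periodic, and $g=\cos2\pi y-1$.

Consider a periodic potential with $N\le\mu$ that vanishes at $y=0$. Translate a given path by an integer so that $\xi(0)\in[0,1]$. Apply Eq. (10) to $\xi$ and to the straight path from $0$ to $\xi(0)$. This shows that $|G(\xi)|\le(1+\mathcal E)/4$ for every path on $[0,4]$.

We now use two successive time blocks of length $4$. In the first, we require $N(V)\le\mu$. Every action then lies between $\mathcal E/4-1/4$ and $3\mathcal E/4+1/4$. Every point can be reached from a minimum of $\Psi$ with $\mathcal E\le1/16$. So, at the end of this block, $\max\psi-\min\psi\le1$.

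For the second block, choose $a_0$ so that both tracers lie in $[-1/4,1/4]$, modulo $1$, at the start of the block. We require $N(V-\Pi_{5,0})\le\mu$. Compare any minimizer with the following path: it rests until $s=1$ at the point of $\mathbb Z+1/2$ nearest to the end point, and then moves straight to the end point. The comparison gives

$$\mathcal E/4+5\,\overline{(1+\cos2\pi\xi)}\le2,$$

where the bar denotes the average over the pulse. Hence $\mathcal E\le8$, and $\xi$ moves by less than $1/12$ during the pulse. If $\xi$ started in $[-1/4,1/4]$, the second term would be at least $5/2$. This interval therefore collapses, and the two tracers merge.

By Lemma 1(c), the two requirements hold with conditional probability at least $c$. Thus $Q_L(t+8)\le(1-c)Q_L(t)$. Together with Eq. (16), this proves Eq. (14d).

### D. Early Collapse: Upper Bounds

***(A) Positive velocity increments.*** We first show that, for all $0<r\le1/2$ and $U>0$,

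$$\mathbb P\big(u(x+r)-u(x)>U\big)\le C\exp(-cU^3/r^\beta). \tag{17}$$

A cubic right tail of this kind was predicted by Polyakov for smooth forcing [16].

Take $\ell=2r$. We may assume $\lambda\le1$, because Eq. (17) is otherwise trivial. The function $a+Z_T(a)$ increases by $2$ over a period. We can therefore cut the circle at time $0$ into $n=\lceil2/(\mu\ell)\rceil$ narrow intervals. Let $N_j$ be the value of $N$ in the frame of the $j$th interval. The images of these intervals at time $2T$ cover the circle. By Eq. (11), the $j$th image has length at most $\ell(4N_j+14\mu)$.

Suppose that $N_j\le\mu$, that $x$ is interior to the $j$th image, and that neither $x$ nor $x+r$ is a shock. In the $j$th frame, let $\xi_1$ and $\xi_2$ be the minimizers that reach these points, with mean velocities $v_1$ and $v_2$. Then $|v_1|\le4\mu$, $|\xi_1(2)|\le9\mu$, and $\xi_2(2)=\xi_1(2)+1/2$. Minimizers are ordered, so $v_2\le v_1+1/4$.

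Lemma 2(a), with $s_*=2$, gives $\xi_1'(2)\ge-5\mu$ and $\xi_2'(2)\le v_2+\mu(\mu+|v_2|)\le1/3$. Hence

$$u(x+r)-u(x)=U\,[\xi_2'(2)-\xi_1'(2)]<U .$$

Up to a null set, larger increments thus occur only in images with $N_j>\mu$. By homogeneity and Lemma 1(b), their probability is at most

$$n\ell\,\big\langle(4N+14\mu)\mathbf 1_{N>\mu}\big\rangle\le Ce^{-c/\lambda^2}.$$

This proves Eq. (17).

***(B) Compression is balanced by expansion.*** The next argument bounds a truncated variation [17] of the velocity. Fix $r\le1/2$ and $t>0$, and set

$$w=r/(2t),\qquad \ell=\min\{1,w^{1/h}\}.$$

For $j\ge1$, let $w_j=0$ if $2^j\ell<1$, and let $w_j=c_1w(2^j\ell)^{-h/2}$ otherwise. Choose $c_1=c_1(\beta)$ so that $2\sum_jw_j\le w$. Let $\Delta_I$ be the increment of the right-continuous version of $u$ across a dyadic interval $I$ of the circle, and define

$$\Theta=\sum_{j\ge1}\ \sum_{|I|=2^{-j}}(\Delta_I-w_j)_+ .$$

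For $2^j\ell\ge1$ we have $w_j^32^{j\beta}=c_1^3\max\{1,w^3\}(2^j\ell)^{\beta/2}$. Equation (17) therefore gives

$$\langle\Theta\rangle\le C\sum_{j\ge1}2^{jz}\exp\big(-c\,w_j^32^{j\beta}\big)\le C\,\ell^{-z}e^{-cw^3}. \tag{18}$$

Follow $m=\lfloor1/r\rfloor$ adjacent intervals of initial length $r$, and call their current images $[x_i,y_i]$. We claim that, at almost every time,

$$\sum_i(\dot x_i-\dot y_i-w)_+\le\Theta. \tag{19}$$

To see this, keep only the intervals whose terms are positive. They are separated on the circle by an equal number of gaps, some of which may be empty. The total rate at which the intervals shrink equals the total rate at which the gaps grow.

An empty gap does not grow. By (S3), a gap $(y,x)$ grows at a rate of at most $u(x-)-u(y+)$. This difference is the sum of $\Delta_I$ over the maximal closed dyadic intervals in the gap, and there are at most two such intervals of each length. It is therefore at most $w$ plus the terms of $\Theta$ that lie in the gap. Summing over the disjoint gaps proves Eq. (19).

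An interval that has collapsed by time $t$ contributes at least $r-wt=r/2$ to the time integral of the left side of Eq. (19). By stationarity and $mr\ge1/2$, we get $\mathbb P(d_t=0)\le4t\langle\Theta\rangle$. If instead $d_t=1$, then $[r,2r]$ has collapsed. Consequently,

$$Q_S(t)\le8t\langle\Theta\rangle\le C\,t\,\ell^{-z}e^{-cw^3}. \tag{20}$$

This gives the upper bounds in Eqs. (14a) and (14b). It also shows that $Q_S(t)\le C(t/r^z)^{1/h}$ for *all* $t>0$ and $r\le1/2$.

### E. Lower Bounds

***(A) Late collapse.*** By the last remark, there is a constant $K_1$ such that $\mathbb P(\tau_{\rm col}(R)>t)\ge1/2$ whenever $K_1t^{1/z}\le R\le1/2$. Define $t_0$ by $(K_1+1)t_0^{1/z}=1/2$.

For $r^z\le t\le t_0$, take $R=mr$ with $m=\lceil K_1t^{1/z}/r\rceil$. If the tracers from $0$ and $R$ have not merged, then at least one of the $m$ intermediate pairs has not merged. Hence $mQ_L(t)\ge1/2$, which is the lower bound in Eq. (14c).

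***(B) Early collapse.*** We use pulses to create many strong shocks. Let $K=8/\rho$, $r\le1/K$, and $t\le r^z$. Choose

$$U=Kr/t,\qquad \ell=\min\{1,\,K(r/t)^{1/h}\}.$$

Then $\ell\ge Kr\ge2/k_c$ and $t\le T$. Also $1\le\lambda^{-2}\le C\max\{1,(r/t)^3\}$.

Take $n=\lfloor1/\ell\rfloor$ equally spaced points $x_j$ on the circle. Let $a_j$ be the leftmost minimum point of $\psi(a,0)+(x_j-a)^2/(16T)$. Start a frame at $a_j$ with velocity $(x_j-a_j)/(8T)$. In this frame $\Psi(y)\ge\Psi(0)-y^2/16$. Suppose that its event $\mathcal P$ occurs.

*(B1) Bounds on minimizers.* Let $\xi$ be a minimizer on $[0,4]$ that ends at $x\in[-6,6]$, and put $b=\xi(0)$. Comparison with the straight path from $0$ to $x$ gives

$$\mathcal E/2-b^2/16\le x^2/8+2+\varepsilon(\mathcal E+10)\le7+\varepsilon\mathcal E. \tag{21}$$

Since $b^2\le(6+2\sqrt{\mathcal E})^2\le180+5\mathcal E$, it follows that $\mathcal E\le100$ and $|b|\le26$.

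Suppose that $x=6$ and $y=\xi(2)\le0$. The left side of Eq. (21) is then at least

$$\frac{(y-b)^2}{4}-\frac{b^2}{16}+\frac{(6-y)^2}{4}\ \ge\ -\frac{y^2}{12}+\frac{(6-y)^2}{4}\ \ge\ 9,$$

which is impossible. Thus minimizers that end at $6$ have $\xi(2)>0$. In the same way, those that end at $-6$ have $\xi(2)<0$.

*(B2) A strong shock.* Consider the set of $x\in[-6,6]$ reached by a minimizer with $\xi(2)\ge0$, and the corresponding set for $\xi(2)\le0$. Both are nonempty, and together they cover $[-6,6]$. Both are closed, because the minimizers are bounded in $H^1$ and their limits are minimizers. The two sets therefore intersect.

By Lemma 3, we obtain minimizers $\xi_\pm$ with a common end point and with $\pm\xi_\pm(2)>\rho$. When the pulse ends, they are still at least $\rho$ apart. Their mean velocities on $[2+\sigma,4]$ thus differ by at least $\rho/2$, and each is less than $8$ in magnitude. Lemma 2(a), with $s_*=4$, gives

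$$\xi_+(4-s)-\xi_-(4-s)\ge(\rho/2-18\mu)s\ge\rho s/4,\qquad 0\le s\le1 .$$

Take $s=t/T$. An interval that has length at least $\rho Ut/4=2r$ at time $4T-t$ collapses to the common end point by time $4T$.

*(B3) Counting the shocks.* Let $\gamma$ be any minimizer that reaches this end point. By (B1) and Lemma 2(a) on $[0,2]$, it has $|\xi(0)|\le26$ and $|\xi'(0)|\le9$. Hence

$$|\gamma(0)+8T\dot\gamma(0)-x_j|=\ell\,|\xi(0)+8\xi'(0)|\le100\,\ell .$$

The quantity $\gamma(0)+8T\dot\gamma(0)$, taken modulo $1$, does not depend on the frame. So at most $201$ frames can produce the same point of the circle.

Each distinct point supplies a set of measure at least $r$ of positions $a$ for which $[a,a+r]$ collapses between the times $4T-t$ and $4T$. These sets are disjoint. Stationarity, homogeneity, and Lemma 1(c) now give

$$Q_S(t)\ge\frac{n\,r\,\mathbb P(\mathcal P)}{201}\ge c\,\frac r\ell\,e^{-C/\lambda^2}. \tag{22}$$

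Substituting the values of $\ell$ and $\lambda$ gives the lower bounds in Eqs. (14a) and (14b). This completes the proof of Theorem 2. ∎

## IV. CONCLUSION AND DISCUSSIONS

We have derived the interval-collapse exponents of all real orders from the Burgers equation. For $\beta=1$, our results compare with Ref. [5] as follows.

| Quantity | Predicted in Ref. [5] | Proved here |
|---|---|---|
| $z^p_{\rm col}$ | $\min\{2p/3,1\}$ for $p>0$ | $\min\{1+p,2p/3,1\}$ for all real $p$ |
| $\langle\tau_{\rm col}^{3/2}\rangle$ | $r$ | $r\ln(1/r)$ |
| $Q_L$ for $r^{2/3}\ll t\ll1$ | $r^{2/3}/t$ | $r/t^{3/2}$ |
| $Q_S$ for $r\ll t\ll r^{2/3}$ | $(t/r^{2/3})\exp(-r^{4/3}/t^2)$ | $t^3/r^2$ |

The exponents are exactly piecewise linear. The curvature found in the DNS of Ref. [5] therefore cannot persist in the inviscid, small-$r$ limit. The logarithm in Eq. (12) offers an explanation for why that curvature is largest near $p=3/2$: the local slope of $r\ln(1/r)$ is $1-1/\ln(1/r)$, which is about $0.86$ at $r=10^{-3}$. Reference [5] also reports that the measured $Q_L$ is steeper than $t^{-1}$, which is the direction required by Eq. (14c). We have not made a quantitative comparison with these data.

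The exponents of negative order have a heuristic precedent. They follow from the multifractal bridge relation $z^p_{\rm col}=p+\zeta_{-p}$ of Ref. [5] if one inserts the exponents $\zeta_p$ of Ref. [4]. The analogous relation was observed for inverse halving times in Ref. [6]. Likewise, the $t^3$ law is the Lagrangian counterpart of the $|\delta u|^{-4}$ tail of Ref. [3]. The saturation at large positive $p$ has a different origin, namely the conservation of mean length combined with the recursion (15).

Our bounds also determine the rate of clustering. Release $n$ equally spaced tracers, with $1/r_0\le n\le k_c$. The mean number of distinct positions that they occupy at time $t$ is $nq(t)$, evaluated at $r=1/n$. By Eqs. (14c) and (16), this is $\asymp\min\{n,t^{-1/z}\}$ for $t\le t_0$.

Our results concern one dimension and zero viscosity. They do not give limiting prefactors, and Eq. (14d) is only an upper bound. The proof uses the ordering of minimizers, so the collapse of triangles and tetrahedra proposed in Ref. [5] will require further ideas.

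## APPENDIX A: ESTIMATES FOR THE POTENTIAL

We prove Lemma 1. Choose exponents such that

$$\tfrac12<\alpha<\alpha_0<\min\{1,\tfrac{1+\beta}2\},\qquad 1-\alpha<\kappa<\tfrac12,\qquad \max\{1,\tfrac{1+\beta}2\}<\theta_0<\theta<2 .$$

This is possible precisely when $0<\beta<3$. Put $\omega=\alpha+\kappa-1>0$. For a rectangle, write $\Box V=V(y,s)-V(y',s)-V(y,s')+V(y',s')$. Define

$$\|V\|=\sup\frac{|\Box V|}{R^{\theta}\,(|y-y'|/R)^\alpha\,|s-s'|^\kappa},$$

where the supremum is over $R\ge1$, $|y|,|y'|\le R$, and $s,s'\in[0,4]$.

***Part (a).*** Let $\xi$ have length $L=\int_J|\xi'|$, and suppose that $|\xi|\le R$. Approximate $G(\xi)$ by the sums $\sum_i[V(\xi(s_i),s_{i+1})-V(\xi(s_i),s_i)]$.

Deleting an interior point $s_i$ changes the sum by one rectangular increment. Among $m$ interior points, there is one with $|\xi(s_i)-\xi(s_{i-1})|\le2L/m$ and $s_{i+1}-s_i\le2|J|/m$. Following Young [12], delete such points successively. Since $\sum_m m^{-\alpha-\kappa}<\infty$, we obtain

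$$|G(\xi)-G(y)|\le C\|V\|R^{\theta-\alpha}L^\alpha|J|^\kappa$$

when $y$ is the initial value of $\xi$. Any other value of $\xi$ costs one more rectangular increment of this size.

With $L\le|J|e$ and $R=30+4e$, the right side is at most $C\|V\|(e^\alpha+e^\theta)|J|^{1+\omega}$. Since $\alpha,\theta<2$, Young's inequality for products gives Eq. (9) for any prescribed $\varepsilon>0$, with

$$N(V)=C_\varepsilon\big(\|V\|^{1/(2-\alpha)}+\|V\|^{1/(2-\theta)}\big). \tag{A1}$$

We fix $\varepsilon$ in Appendix B, in terms of $\omega$ alone.

***Part (b).*** For $q\ge1$ we have $|\phi_q(y)-\phi_q(y')|\le C(q|y-y'|)^{\alpha_0}$. For $q<1$ and $|y|\le R$ we have $|\phi_q'(y)|\le Cq^{\theta_0}R^{\theta_0-1}$. The sums

$$\ell\sum_{k\ell\ge1}(k\ell)^{2\alpha_0-2-\beta}\qquad\text{and}\qquad \ell\sum_{k\ell<1}(k\ell)^{2\theta_0-2-\beta}$$

are bounded uniformly in $\ell\le1$ and $k_c$. By Eq. (7), the Gaussian variable $\Box V$ therefore has standard deviation at most

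$$C\lambda R^{\theta_0}(|y-y'|/R)^{\alpha_0}|s-s'|^{1/2}.$$

Divide $[-2^m,2^m]$ into $2^i$ equal parts and $[0,4]$ into $2^j$ equal parts. Let $M_{mij}$ be the largest $|\Box V|$ over the resulting rectangles. The standard bound for a maximum of Gaussian variables gives, for $n\ge1$,

$$\langle M_{mij}^n\rangle^{1/n}\le C\lambda\sqrt{n+i+j}\;2^{m\theta_0-i\alpha_0-j/2}.$$

Every rectangle can be tiled by dyadic rectangles, with at most four of each shape. Hence

$$\|V\|\le C\sum_{m,i,j\ge0}2^{-m\theta+i\alpha+j\kappa}M_{mij},\qquad \langle\|V\|^n\rangle^{1/n}\le C\lambda\sqrt n. \tag{A2}$$

It follows that $\mathbb P(\|V\|>x)\le C\exp(-cx^2/\lambda^2)$. By Eq. (A1), $N>\mu$ implies $\|V\|>c$. Part (b) now follows from the Cauchy–Schwarz inequality.

***Part (c).*** Choose $\delta>0$ such that $\|V\|\le\delta$ implies $N(V)\le\mu$. Equation (A2) also holds for a stronger norm, with slightly larger $\alpha$ and $\kappa$ and slightly smaller $\theta$.

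Among functions that vanish on $y=0$ and on $s=0$, the balls of the stronger norm are compact for $\|\cdot\|$. Indeed, the Arzelà–Ascoli theorem gives locally uniformly convergent subsequences. The gain in the exponents controls the rectangles that have a short side or a large $R$.

For $\lambda\le1$, the potential $V$ thus lies with probability at least $1/2$ in a compact set that is independent of $\ell$, $\lambda$, and $k_c$. Cover this set by $m$ balls of radius $\delta/2$. One of them has probability at least $1/(2m)$. If $\widetilde V$ is an independent copy of $V$, then $(V-\widetilde V)/\sqrt2$ has the law of $V$. Therefore

$$\mathbb P(\|V\|\le\delta)\ge(2m)^{-2}.$$

The pulse involves $n\ge1/(2\ell)$ modes, all of which are present because $k_c\ge2/\ell$. It is produced by giving each of the corresponding processes ${\rm Re}\,b_k$ the drift $A(k\ell)^{1+\beta/2}/(\lambda n\sigma\sqrt\ell)$ for a time $\sigma$. The squared Cameron–Martin norm of this shift is

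$$S^2\le\frac{CA^2}{\lambda^2n\ell\sigma}\le\frac C{\lambda^2}.$$

By the Cameron–Martin formula and Jensen's inequality, the translate of a symmetric set has at least $\exp(-S^2/2)$ times the probability of that set [18]. This proves part (c). ∎

## APPENDIX B: ESTIMATES FOR MINIMIZERS

We prove Lemma 2.

***Part (a).*** We use a dyadic iteration of Campanato type. Let $v_s$ be the slope of the chord of duration $s$ that issues from $s_*$. Let $D_s$ be the mean of $(\xi'-v_s)^2$ over the same stretch, and put $\varepsilon_s=\varepsilon(s/4)^\omega$.

Compare $\xi$ with this chord, and apply Eq. (9) to both paths with $y=\xi(s_*)$. This gives

$$D_s/2\le\varepsilon_s(2N^2+2v_s^2+D_s),$$

so that $D_s\le8\varepsilon_s(N+|v_s|)^2$. For $s/2\le s'\le s$, the Cauchy–Schwarz inequality yields

$$|v_{s'}-v_s|\le\sqrt{2D_s}\le4\sqrt{\varepsilon_s}\,(N+|v_s|).$$

Iterating from $s=|J|$, we find for every $s$ that

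$$|v_s-v|\le(N+|v|)\Big[\prod_{j\ge0}\big(1+4\sqrt\varepsilon\,2^{-j\omega/2}\big)-1\Big].$$

We fix $\varepsilon\le\mu^2$ so small that the bracket is at most $\mu$. Letting $s\to0$ gives the statement about $\xi'(s_*)$.

***Part (b).*** There is nothing to prove if $|v|\le N$. By reflection, we may assume $v>N$. Part (a) then gives $|v_s-v|\le2\mu v$ for the chords that issue from $s=0$. We claim that, for all $d>0$,

$$\Psi(a+d)-\Psi(a)+d^2/2\ge vd/3. \tag{B1}$$

If $d\le2v$, then $\xi$ reaches $a+d$ at some time $s\le2$, and $d=sv_s$. Compare $\xi$ with the path that rests at $a+d$ until time $s$ and then follows $\xi$. Equation (9) gives

$$\Psi(a+d)-\Psi(a)\ge(\tfrac12-\varepsilon)sv_s^2-\varepsilon sN^2\ge vd/3 .$$

If $d>2v$, compare $\xi$ with the straight path from $a+d$ to $\xi(2)$. Equation (9) applies to this straight path with $e=d/2$ and $y=\xi(2)$. Hence

$$\Psi(a+d)-\Psi(a)\ge(1-2\varepsilon)v^2-4\varepsilon N^2-\frac{(d-2v)^2}{4}-\frac{\varepsilon d^2}{2}\ge-\frac{3d^2}{10}.$$

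Since $d^2/5\ge vd/3$, Eq. (B1) holds in this case too.

Now let $x<a+v/3$. By Eq. (B1), the function $\Psi(b)+(x-b)^2/2$ is strictly larger at every $b>a$ than at $b=a$. A free minimizer that reaches $x$ therefore starts at some $b\le a$, and so $x=\mathcal Z(b)\le\mathcal Z(a)$. Thus $\mathcal Z(a)-a\ge v/3$. ∎

## APPENDIX C: MOMENTS OF THE COLLAPSE TIME

We deduce Theorem 1 from Theorem 2. Decrease $r_0$, if necessary, so that $2r\le r^z\le t_0/2$. The case $p=0$ is trivial.

For $p>0$ we use $\langle\tau_{\rm col}^p\rangle=p\int_0^\infty t^{p-1}Q_L\,dt$. By monotonicity and Eq. (14c), $Q_L\asymp1$ for $t\le r^z$. By Eq. (14d), the times $t\ge t_0$ contribute at most $Cr$, which is comparable to the contribution of $[t_0/2,t_0]$. Hence

$$\langle\tau_{\rm col}^p\rangle\asymp r^{zp}+r\int_{r^z}^{t_0}t^{p-1-1/z}\,dt .$$

The integral is dominated by its lower limit for $p<1/z$ and by its upper limit for $p>1/z$. It is logarithmic at $p=1/z$.

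For $p<0$ we use $\langle\tau_{\rm col}^p\rangle=|p|\int_0^\infty t^{p-1}Q_S\,dt$. By monotonicity and Eq. (14b), $Q_S\asymp1$ for $t\ge r^z$. Equations (14a) and (14b) then give

$$\langle\tau_{\rm col}^p\rangle\asymp r^{1+p}+r^{1-1/h}\int_r^{r^z}t^{p-1+1/h}\,dt+r^{zp}.$$

The middle term is of order $r^{1+p}$ for $p<-1/h$, of order $r^{1+p}\ln(1/r)$ at $p=-1/h$, and of order $r^{zp}$ for $p>-1/h$. These cases give Eq. (12). ∎
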